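\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\act}{act}

\begin{document}

\title{Landau-Ginzburg models determine complete intersections up to K-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a complete intersection with canonical singularities, in any projective variety with canonical singularities, is determined up to K-equivalence by the K-equivalence class of its Landau-Ginzburg model. The model it is compared with may come from any section of any vector bundle. This removes the toric, nef, Calabi-Yau and genericity hypotheses from Clarke's birationality theorem for multiple mirror nef-partitions, and it removes the splitting hypothesis on one of the two bundles. We also answer Clarke's question on whether multiple mirror Fanos are isomorphic.
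\end{abstract}

\section{Introduction.}

The main result of this paper (Theorem \ref{thm:main}) recovers a complete intersection from its superpotential. By a \emph{model} we mean a normal complex projective variety $Y$ with canonical singularities, a vector bundle $V$ of rank $r\geq 1$ on $Y$, and a non-zero section $g$ of $V$. A model has a zero scheme $Z\subseteq Y$, a total space $X=\operatorname{Spec}_Y\Sym^\bullet V$, and a superpotential $W\colon X\to\mathbf{A}^1$, which is $g$ regarded as a function. We call $Z$ \emph{good} if it is non-empty, of pure codimension $r$, and normal with canonical singularities.

A birational map $U\dashrightarrow U'$ of normal $\Q$-Gorenstein varieties is a \emph{K-equivalence} if it is resolved by proper birational morphisms $U\leftarrow\tilde U\to U'$ along which $K_U$ and $K_{U'}$ have the same pullback. For disconnected normal schemes we require a bijection of components and a K-equivalence for each pair. Two models are K-equivalent if some K-equivalence $X^{(1)}\dashrightarrow X^{(2)}$ identifies their superpotentials. We prove the following.

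\begin{quote}\it
Suppose that two models are K-equivalent, that $V^{(1)}$ is a direct sum of line bundles, and that $Z^{(1)}$ is good. Then $Z^{(2)}$ is good and K-equivalent to $Z^{(1)}$. In particular, the two are birational.
\end{quote}

The problem originates with Batyrev-Nill \cite{BN}, who asked whether the Calabi-Yau complete intersections attached to multiple mirror nef-partitions are birational. Li \cite{Li} proved this under irreducibility assumptions by mapping both to a determinantal variety. Clarke \cite{Cl} proved it for general coefficients without those assumptions, and suggested that the superpotential should control the birational class more broadly. In these results both ambient spaces are toric, both bundles are sums of nef line bundles, and the total spaces are identified by a toric map. Our theorem needs none of this beyond the splitting of $V^{(1)}$. The identification need not even respect the scaling of the fibers. In the Calabi-Yau case it follows that the abstract ring $\Gamma(X,\OO_X)$, with its element $W$, already determines $Z$ up to K-equivalence (Theorem \ref{thm:CY}).

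Related toric results include the birationality theorem of Shoemaker \cite{Sh} for Berglund-H\"ubsch-Krawitz mirrors, the derived equivalences of Favero-Kelly \cite{FK}, and the volume preserving maps of Prince \cite{Pr} between Givental models. When neither bundle splits, birationality can fail. This is shown by the $G_2$ example of Ito-Miura-Okawa-Ueda \cite{IMOU}, and Rampazzo-Zhang \cite{RZ} give many further examples of this kind. Subsection \ref{ss:sharp} discusses this and the other hypotheses, and shows that the conclusion cannot be strengthened. The last section treats the multiple mirror Fanos of \cite{Cl}. They need not be isomorphic, but they are when the translations vanish outside the chosen blocks.

Our method is to follow valuations instead of points. The components of a good zero scheme correspond to valuations that minimize a log discrepancy, an idea familiar from Koll\'ar's theory of log canonical centers \cite[Chapter 4]{Ko}. The torus that scales the summands of $V^{(1)}$ turns out to act on the second model, and it moves these valuations in a way described by a weighted directed graph. We prove that the components of this graph are strongly connected and apply the max-plus Perron-Frobenius theorem. This last step is modelled on \cite{Cl}, where a graph of monomials and the classical Perron-Frobenius theorem play the corresponding roles.

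\section{Valuations in brief.}

This section collects what we need from birational geometry. General references are Koll\'ar-Mori \cite{KM} and Jonsson-Musta\c{t}\u{a} \cite{JM}. Inequalities and maxima of vectors are taken entry by entry, and $\one=(1,\dots,1)$.

{\bf Log discrepancies.}
A \emph{valuation} on a function field over $\C$ will always mean $c\cdot\ord_E$, where $0\leq c\in\Q$ and $E$ is a prime divisor on a normal variety with that function field. These are the $\Q$-valued Abhyankar valuations, so the class is closed under restriction to subfields. For a rational top form $\eta$ put $A_\eta(c\cdot\ord_E)=c(1+\ord_E\eta)$. If $\nu$ has a center on a normal $\Q$-Gorenstein variety $U$, its log discrepancy is
$$A_U(\nu)=A_\eta(\nu)-\nu(\dv_U\eta).$$
A K-equivalence preserves both the property of having a center and the function $A_U$. If $U$ is canonical, then $A_U(\nu)>0$ for non-trivial $\nu$. Moreover, a log resolution shows that for each non-zero rational function $f$ there is a constant $c_f$ with
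\begin{equation}\label{eq:bound}
|\nu(f)|\leq c_f\,A_U(\nu)\quad\text{for all $\nu$ with a center on $U$.}
\end{equation}

{\bf Gauss extensions.}
Let $\mu$ be a valuation on $F$. Its \emph{Gauss extension} to $F(t_1,\dots,t_r)$ with weights $w\in\Q^r$ is the valuation
$$\sum_m f_mt^m\longmapsto\min_m\big(\mu(f_m)+\langle m,w\rangle\big).$$
Its residue field is purely transcendental over that of $\mu$.

\begin{prop}{\bf (total space formula)}\label{prop:total}
Let $Y$ be projective and canonical, let $V$ be a rank $r$ bundle on $Y$, and let $\pi\colon X=\operatorname{Spec}_Y\Sym^\bullet V\to Y$. Let $t_1,\dots,t_r$ be a basis of the rational sections of $V$, and put $H=\dv(t_1\wedge\dots\wedge t_r)$. For a rational top form $\eta$ on $Y$,
$$\dv_X(\eta\wedge dt_1\wedge\dots\wedge dt_r)=\pi^*(\dv_Y\eta+H).$$
If $\omega$ has a center on $X$ and restricts to $\mu$ on $\C(Y)$, then
$$A_X(\omega)\geq A_Y(\mu)-\mu(H)+\sum_j\omega(t_j).$$
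Equality holds if and only if $\omega$ is a Gauss extension of $\mu$ in the variables $t_j$.
\end{prop}
\begin{proof}
The first formula follows by writing the $t_j$ in a local frame. It shows that the difference of the two sides of the inequality is $A_{\eta\wedge dt}(\omega)-A_\eta(\mu)-\sum\omega(t_j)$. Write $\mu=c\cdot\ord_E$ on a smooth variety $U$, omitting $E$ if $\mu$ is trivial. Over the generic point of the center of $\mu$, this difference is the log discrepancy of $\omega$ for the simple normal crossing pair on $U\times(\PP^1)^r$ whose boundary consists of $E$ and the divisors $t_j=0,\infty$. It is non-negative and vanishes exactly on monomial valuations \cite[Section 5]{JM}. These are the Gauss extensions.
\end{proof}

{\bf Torus actions.}
Let $T=\mathbf{G}_m^r$ act on a normal variety with function field $F$. The variety is covered by invariant affine open sets \cite{Su}. The ring $\bigoplus_\chi F_\chi$ spanned by eigenfunctions is a Laurent polynomial ring over $F^T$, with fraction field $F$. For a valuation $\nu$ and $u\in\Q^r$, define the \emph{translate} $\nu^u$ by
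$$\nu^u\Big(\sum_\chi f_\chi\Big)=\min_\chi\big(\nu(f_\chi)+\langle\chi,u\rangle\big).$$
This is a Gauss extension of $\nu|_{F^T}$. We have $(\nu^u)^v=\nu^{u+v}$, and translation commutes with restriction along dominant equivariant maps. We call $\nu$ \emph{invariant} if $\nu=\nu^0$.

Suppose that $\mu$ is invariant, and that $\omega$ is its Gauss extension with weights $w_j$ in new variables $t_j$ on which $T$ acts by characters $\chi_j$. Expanding in the ring $(\bigoplus F_\chi)[t]$ shows that $\omega$ is invariant and that
\begin{equation}\label{eq:translate}
\omega^u\text{ is the Gauss extension of $\mu^u$ with weights }w_j+\langle\chi_j,u\rangle.
\end{equation}

{\bf Places.}
Let $(Y,V,g)$ be a model of rank $r$, and let $I$ be the ideal of $Z$. A \emph{place} of the model is a valuation $\nu$ on $\C(Y)$ with
$$\nu(I)=1\quad\text{and}\quad A_Y(\nu)\leq r.$$
If $Z$ is normal of pure codimension $r$, then $Y$ is smooth along the smooth locus of $Z$. In that case $K_Z\sim_\Q(K_Y+\det V)|_Z$. Each component $C$ of $Z$ then gives a place $\ord_C$, whose residue field is purely transcendental over $\C(C)$.

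\begin{prop}{\bf (from $Z$ to places)}\label{prop:toplaces}
Suppose $Z$ is good. If $\nu$ is centered in $Z$ and $g_1,\dots,g_r$ are the entries of $g$ in a frame at its center, then $A_Y(\nu)\geq\sum_a\nu(g_a)$. The only places are the $\ord_C$.
\end{prop}
\begin{proof}
We work near the generic point of the center of $\nu$. Since $Y$ is Cohen-Macaulay, the $g_a$ form a regular sequence. A local ring with a normal Cartier divisor is normal, so by descending induction each $Y_k=\{g_1=\dots=g_k=0\}$ is normal. Also $Y_k$ is smooth along the smooth locus of $Y_{k+1}$, so adjunction holds with no different.

Let $h$ be a regular function that does not vanish identically on $Z$. The pair $(Z,\epsilon\dv h)$ is log canonical for small $\epsilon>0$. Inversion of adjunction \cite{Ka} says that a pair $(U,S+\Delta)$, with $\Delta\geq0$ and $S$ a normal divisor not contained in its support, is log canonical near $S$ if and only if the induced pair on $S$ is. Applying this $r$ times gives
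$$A_Y(\nu)\geq\sum_a\nu(g_a)+\epsilon\,\nu(h).$$
If $\nu$ is a place, then $\nu(g_a)=1$ for all $a$ and $\nu(h)=0$ for all such $h$. So its center is a component $C$. The $g_a$ are regular parameters at $C$ and $A_Y(\nu)=\sum\nu(g_a)$. Hence $\nu$ is monomial in them, and $\nu=\ord_C$.
\end{proof}

\begin{prop}{\bf (from places to $Z$)}\label{prop:fromplaces}
Suppose that $A_Y(\nu)\geq r\,\nu(I)$ for all $\nu$, and that there are only finitely many places. Then $Z$ is normal of pure codimension $r$, and the only places are the $\ord_C$.
\end{prop}
\begin{proof}
We use Skoda's theorem: if an ideal $J$ is generated by $k$ elements, then the multiplier ideal $\mathcal{J}(J^k)$ is contained in $J$. This holds on any normal $\Q$-Gorenstein variety \cite[Section 9.6]{La}.

Take a log resolution $f\colon Y'\to Y$ with $I\OO_{Y'}=\OO(-M)$, and write $K_{Y'}+\Delta=f^*K_Y+rM$. The coefficients of $\Delta$ are at most $1$. So $\lfloor\Delta\rfloor=E-N$, where $E$ is the sum of the components of coefficient $1$ and $N\geq0$ is exceptional. The components of $E$ give places after rescaling, and $E\leq M$. They are disjoint, since otherwise blowing up would produce infinitely many places. Consequently they account for all places.

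Since $-M$ is $f$-nef, Kawamata-Viehweg vanishing gives $R^1f_*\OO(N-E)=0$. Thus $\OO_Y=f_*\OO(N)$ surjects onto $f_*\OO_E(N)$, with kernel $\mathcal{J}(I^r)$. The surjection factors through the subsheaf $f_*\OO_E$, so $\OO_Y/\mathcal{J}(I^r)=f_*\OO_E$. Now $I\subseteq\mathcal{J}(I^r)$ because $E\leq M$, and Skoda's theorem gives the opposite inclusion. So $\OO_Z=f_*\OO_E$. It follows that $Z$ is normal and has exactly one place for each component.

Let $C$ be a component, of codimension $k\leq r$. At its generic point $I$ is the maximal ideal, which has a reduction $J$ generated by $k$ elements. If $k<r$, then $\mathcal{J}(J^k)=\mathcal{J}(I^k)$ is the unit ideal, contrary to Skoda's theorem. So $k=r$.
\end{proof}

\begin{prop}{\bf (cancellation)}\label{prop:cancel}
Let $C$ and $C'$ be normal projective $\Q$-Gorenstein varieties of the same dimension, with $C$ canonical. Let $p\colon E\to C$ and $p'\colon E\to C'$ be surjections from a smooth projective variety such that $\C(E)$ is purely transcendental over both $\C(C)$ and $\C(C')$. Suppose $p^*K_C\equiv p'^*K_{C'}$. Then $\C(C)=\C(C')$ inside $\C(E)$, the resulting birational map is a K-equivalence, and $C'$ is canonical.
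\end{prop}
\begin{proof}
A general fiber of $p'$ is rational. If $p$ is not constant on it, then a very general point of $C$ lies on a rational curve of $K_C$-degree zero. The strict transform of this curve on a resolution is free, so it has negative canonical degree. This is impossible because the discrepancies of $C$ are non-negative. Hence $\C(C)\subseteq\C(C')$. The extension is algebraic and $\C(C)$ is algebraically closed in $\C(E)$, so the two fields coincide.

On a common projective resolution write $K=\alpha^*K_C+R=\alpha'^*K_{C'}+R'$, where $R\geq0$. Then $R-R'\equiv0$ and $\alpha'_*(R-R')\geq0$. The negativity lemma \cite[Lemma 3.39]{KM} makes $R-R'$ effective. Being numerically trivial, it is zero.
\end{proof}

\section{Symmetries, expansions and the graph.}

In this section and the next we fix two K-equivalent models. We assume that $V^{(1)}=L_1\oplus\dots\oplus L_r$ and that $Z^{(1)}$ is good. We write $F$ for the common function field of the $X^{(i)}$, and $F^{(i)}=\C(Y^{(i)})$. A valuation on $F$ is \emph{centered} if it has a center on $X^{(1)}$, or equivalently on $X^{(2)}$. Its log discrepancy is then written $A_X$.

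\subsection{Symmetries.}

{\bf Terminal ambient spaces.}
Each $Y^{(i)}$ is the target of a projective crepant birational morphism from a terminal variety \cite[Corollary 1.4.3]{BCHM}. Pulling back the model changes neither log discrepancies nor places. From now on $Y^{(i)}$, $V^{(i)}$, $X^{(i)}$ and $I^{(i)}$ denote the pulled back objects, while $Z^{(i)}$ still denotes the original zero scheme.

The total spaces are now terminal, so their prime divisors are exactly the divisors of log discrepancy $1$. Any K-equivalence between them is therefore an isomorphism in codimension one.

\begin{prop}{\bf (homogeneity)}\label{prop:homog}
The rank of $V^{(2)}$ is $r$, and there is a K-equivalence of the two models that commutes with scaling the fibers.
\end{prop}
\begin{proof}
\emph{Ranks.} Let $r_i$ be the rank of $V^{(i)}$. Batyrev's stringy $E$-function is computed from the discrepancies on any log resolution \cite[Theorem 3.4]{Ba}, so the two total spaces have the same one. Call it $E$. It equals $(uv)^{r_i}E_{\rm st}(Y^{(i)})$. For a projective canonical variety $Y$, the function $E_{\rm st}(Y;u,v)$ is non-zero and equals $(uv)^{\dim Y}E_{\rm st}(Y;u^{-1},v^{-1})$ \cite[Theorem 3.7]{Ba}. Thus $E(u,v)=(uv)^{\dim X+r_i}E(u^{-1},v^{-1})$ for both $i$, and $r_1=r_2$.

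\emph{Zero sections.} Regard $Y^{(i)}$ as the zero section, with ideal $J^{(i)}$. Let $\xi^{(i)}$ be the Euler derivation of $X^{(i)}$. Since the total spaces are normal and isomorphic in codimension one, each $\xi^{(i)}$ is regular on both. It is therefore regular on the closure $\Gamma\subseteq X^{(1)}\times X^{(2)}$ of the graph. The projections $\alpha_i\colon\Gamma\to X^{(i)}$ are proper.

The derivation $\xi^{(2)}$ induces a homomorphism from $J^{(1)}/(J^{(1)})^2=V^{(1)}$ to $\OO_{Y^{(1)}}$. Each $L_a$ has a non-zero section with a zero, so $H^0(L_a^{-1})=0$ and this homomorphism vanishes. Thus $\xi^{(2)}$ preserves $J^{(1)}$. It then preserves $J^{(1)}\OO_\Gamma$ and the contraction of this ideal to $X^{(2)}$. So the complete set $\alpha_2\alpha_1^{-1}(Y^{(1)})$ is stable under scaling, and hence lies in $Y^{(2)}$.

In particular $o=\ord_{Y^{(1)}}$ is centered in $Y^{(2)}$. It is integer valued and $A_X(o)=r$. Proposition \ref{prop:total}, applied to a local frame of $V^{(2)}$, forces $o$ to be trivial on $F^{(2)}$ and to be the Gauss extension with weights $\one$. That is, $o=\ord_{Y^{(2)}}$. Now $\xi=\xi^{(1)}$ satisfies
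\begin{equation}\label{eq:euler}
\xi(f)/f\equiv o(f)\pmod{\mathfrak{m}_o}\qquad\text{for all }f\in F^*.
\end{equation}
So $\xi$ preserves $J^{(2)}$. The argument of the previous paragraph now applies in the other direction, and $\alpha_1^{-1}(Y^{(1)})=\alpha_2^{-1}(Y^{(2)})$ as sets.

\emph{Multiplicities.} Let $X_+^{(i)}$ be the blow-up of the zero section and $P^{(i)}$ its exceptional divisor. Let $\Gamma_+$ be the normalized graph of $X_+^{(1)}\dashrightarrow X_+^{(2)}$. We claim that the $P^{(i)}$ have the same pullback to $\Gamma_+$. We have just seen that the supports agree.

The derivation $\xi$ lifts to both blow-ups. It also lifts to $\Gamma_+$, since in characteristic zero derivations extend to the normalization \cite{Se}. Let $t_i$ be a local equation of $P^{(i)}$. By (\ref{eq:euler}), $\xi$ maps the regular functions on $X_+^{(i)}$ into the ideal $(t_i)$, and $\xi(t_i)/t_i$ is regular and equal to $1$ along $P^{(i)}$.

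Let $S$ be a component of the common support, with uniformizer $s$, and write $t_i=u_is^{m_i}$ with $u_i$ a unit. Then
$$\xi(t_i)/t_i=\xi(u_i)/u_i+m_i\,\xi(s)/s .$$
So $\xi(s)/s$ is regular along $S$, and $\xi$ induces a derivation of $\C(S)$. This derivation vanishes on the function field of the image of $S$ in $P^{(1)}\times P^{(2)}$. Since $\C(S)$ is finite over that field, the derivation is zero. Hence $1=m_i\,(\xi(s)/s)|_S$ for both $i$, and $m_1=m_2$. This proves the claim.

\emph{The new map.} The divisor $K_{X_+^{(i)}}+P^{(i)}$ is the pullback of $K_{X^{(i)}}$ plus $rP^{(i)}$. By the claim, these two divisors also agree on $\Gamma_+$. Restrict to a resolution $\tilde P$ of the divisor of $o$ on $\Gamma_+$. By adjunction and Proposition \ref{prop:cancel}, the maps $\tilde P\to P^{(i)}$ give a K-equivalence. The claim also identifies the pullbacks to $\tilde P$ of the normal bundles of the $P^{(i)}$. It matches the sections of the conormal bundles defined by $W$.

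Now $X_+^{(i)}$ is itself the total space of the normal bundle of $P^{(i)}$, and $W$ is linear on its fibers. So the total space of the common line bundle on $\tilde P$ maps properly and birationally to both $X^{(i)}$, compatibly with scaling and with $W$. The pullbacks to it of the $P^{(i)}$ agree. So do those of $K_{X_+^{(i)}}+P^{(i)}$, because they come from $K_{P^{(i)}}$. Hence the pullbacks of the $K_{X^{(i)}}$ agree.
\end{proof}

We replace the given K-equivalence by this one. Let $T=\mathbf{G}_m^r$ act on $X^{(1)}$ by scaling the summands.

\begin{prop}{\bf (torus action)}
The induced birational action of $T$ on $X^{(2)}$ is a regular action by vector bundle automorphisms, covering an action on $Y^{(2)}$.
\end{prop}
\begin{proof}
Let $\overline X^{(i)}=\operatorname{Proj}\Sym^\bullet(V^{(i)}\oplus\OO)$. The valuation of the divisor at infinity is determined by the scaling action, so these compactifications are also isomorphic in codimension one. Take a very ample divisor on $\overline X^{(2)}$. Its transform on $\overline X^{(1)}$, like any Weil divisor, is linearly equivalent to a $T$-invariant one. Its complete linear system therefore defines an equivariant rational map to a projective space with a linear $T$-action. The closure of the image is $\overline X^{(2)}$, so $T$ acts on it regularly. The action preserves the divisor at infinity and commutes with scaling, which gives the statement.
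\end{proof}

The diagonal subgroup of $T$ acts trivially on $Y^{(2)}$. So $\mu^{u+t\one}=\mu^u$ for every valuation $\mu$ on $F^{(2)}$.

\subsection{Expansions.}

Expand the superpotential in eigenfunctions as $W=W_1+\dots+W_r$, where $W_a(\lambda x)=\lambda_aW_a(x)$. Each term has two interpretations. In the first model, $W_a$ is a section of $L_a$. In the second, it is a regular function of degree one on the fibers, that is, a section of $V^{(2)}$.

{\bf The first model.}
We have $F^{(1)}=F^T$ and $F=F^{(1)}(W_1,\dots,W_r)$. Let $G_a$ be the divisor of the section $W_a$ of $L_a$. For a valuation $\nu$ on $F^{(1)}$ put
$$\gamma_a(\nu)=\nu(G_a),\qquad B^{(1)}(\nu)=A_{Y^{(1)}}(\nu)-\sum_a\gamma_a(\nu).$$
Proposition \ref{prop:toplaces} gives
\begin{equation}\label{eq:lc}
B^{(1)}(\nu)\geq0\quad\text{whenever all }\gamma_a(\nu)>0.
\end{equation}
An invariant valuation $\omega$ on $F$ is a Gauss extension of $\nu=\omega|_{F^{(1)}}$ in the variables $W_a$. It is centered if and only if $\omega(W_a)\geq\gamma_a(\nu)$ for all $a$. In that case Proposition \ref{prop:total} gives
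\begin{equation}\label{eq:first}
A_X(\omega)=B^{(1)}(\nu)+\sum_a\omega(W_a).
\end{equation}

\begin{prop}{\bf (the $W_a$ are a basis)}\label{prop:basis}
The $W_a$ form a basis of the rational sections of $V^{(2)}$. Let $C$ be a component of $Z^{(1)}$, and let $\omega$ be the invariant extension of $\ord_C$ with all $\omega(W_a)=1$. Then $\omega$ is also a Gauss extension of $\omega|_{F^{(2)}}$ in the variables $W_a$.
\end{prop}
\begin{proof}
Let $\mu=\omega|_{F^{(2)}}$, which is invariant. Among the subsets of the $W_a$ that are bases of their $F^{(2)}$-span, choose one whose determinant has the least value under $\mu$. Call it $(W_a)_{a\in S}$. By Cramer's rule, each $W_b$ is a combination of these with coefficients of non-negative value. Complete it to a basis of the rational sections of $V^{(2)}$ by eigenfunctions $q_1,\dots,q_k$.

Let $\omega'$ be the Gauss extension of $\mu$ in this basis, with weight $1$ on the $W_a$ for $a\in S$ and weight $\omega(q_j)-1$ on $q_j$. It is invariant. By (\ref{eq:translate}), for every $u$ the valuations $\omega^u$ and $\omega'^u$ both extend $\mu^u$, and $\omega^u\geq\omega'^u$ on rational sections of $V^{(2)}$. This has two consequences. First, together with the choice of $S$, it gives $\omega'(W_b)=1$ for every $b$. Second, $\omega^u$ is centered whenever $\omega'^u$ is, since this is tested on a local frame of $V^{(2)}$.

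Let $\nu'=\omega'|_{F^{(1)}}$ and take $u=\gamma(\nu')-\one$. Then $\omega'^u$ is centered, so $\omega^u$ is too. This says that $\one+u\geq\gamma(\ord_C)=\one$. Thus $\gamma(\nu')\geq\one$, and $B^{(1)}(\nu')\geq0$ by (\ref{eq:lc}).

Finally take $u=t\one$ with $t$ large. Proposition \ref{prop:total} on $X^{(2)}$ and equation (\ref{eq:first}) give
$$k\ \leq\ A_X(\omega^u)-A_X(\omega'^u)\ =\ B^{(1)}(\ord_C)-B^{(1)}(\nu')\ \leq\ 0.$$
So $k=0$. The equality case of Proposition \ref{prop:total} gives $\omega^u=\omega'^u$, and hence $\omega=\omega'$.
\end{proof}

{\bf The second model.}
We now know that $F=F^{(2)}(W_1,\dots,W_r)$. Let $H$ be the divisor of $W_1\wedge\dots\wedge W_r$ on $Y^{(2)}$. Given a valuation $\mu$ on $F^{(2)}$, choose a frame $q_1,\dots,q_r$ of $V^{(2)}$ at its center and write $q_b=\sum_ax_{ba}W_a$. Put
$$\delta_a(\mu)=-\min_b\mu(x_{ba}),\qquad B^{(2)}(\mu)=A_{Y^{(2)}}(\mu)-\mu(H).$$
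These do not depend on the frame. Write $\mu_w$ for the Gauss extension of $\mu$ with weights $w$ on the $W_a$. It is centered if and only if $w\geq\delta(\mu)$, and then
\begin{equation}\label{eq:second}
A_X(\mu_w)=B^{(2)}(\mu)+\sum_aw_a.
\end{equation}

{\bf Canonical classes.}
Choose a $T$-invariant rational top form $\eta^{(2)}$ on $Y^{(2)}$. One exists because $F^{(2)}$ is generated over its invariants by algebraically independent eigenfunctions. The form $\eta^{(2)}\wedge dW_1\wedge\dots\wedge dW_r$ has weight $\one$, so it equals $\eta^{(1)}\wedge dW_1\wedge\dots\wedge dW_r$ for a rational top form $\eta^{(1)}$ on $Y^{(1)}$. Put
$$\Theta^{(1)}=\dv\eta^{(1)}+\sum_aG_a,\qquad\Theta^{(2)}=\dv\eta^{(2)}+H.$$
Then $\Theta^{(i)}\sim K_{Y^{(i)}}+\det V^{(i)}$, and $\Theta^{(2)}$ is $T$-invariant. By Proposition \ref{prop:total} and K-equivalence, the two $\Theta^{(i)}$ have the same pullback to a common resolution of the total spaces.

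{\bf Passing between the models.}
For an invariant valuation $\mu$ on $F^{(2)}$, let $\mu^\flat$ be the restriction of $\mu_0$ to $F^{(1)}$. We abbreviate $\gamma(\mu^\flat)$ to $\gamma(\mu)$. By (\ref{eq:translate}),
\begin{equation}\label{eq:both}
(\mu^w)_w=(\mu_0)^w\text{ is the invariant extension of $\mu^\flat$ with weights $w$ on the $W_a$.}
\end{equation}
Taking $w=0$ shows that $\mu^\flat$ determines $\mu$.

\begin{prop}{\bf (comparison)}\label{prop:compare}
For every invariant valuation $\mu$ on $F^{(2)}$ and every $w\in\Q^r$,
\begin{enumerate}
\item $w\geq\gamma(\mu)$ if and only if $w\geq\delta(\mu^w)$,
\item $B^{(2)}(\mu^w)=B^{(1)}(\mu^\flat)$ and $\mu^w(\Theta^{(2)})=\mu^\flat(\Theta^{(1)})$.
\end{enumerate}
In particular, $B^{(2)}$ and the value on $\Theta^{(2)}$ are the same for all translates of $\mu$.
\end{prop}
\begin{proof}
Both conditions in the first statement say that the valuation (\ref{eq:both}) is centered. When it is centered, the second statement follows from (\ref{eq:first}), (\ref{eq:second}) and the equality of the pullbacks of the $\Theta^{(i)}$. The general case follows because adding a large multiple of $\one$ to $w$ does not change $\mu^w$.
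\end{proof}

\subsection{The graph.}

Fix an invariant valuation $\mu$ on $F^{(2)}$. The first part of Proposition \ref{prop:compare} forces $\gamma$ and $\delta$ to be the row and column maxima of a single matrix.

\begin{prop}{\bf (max-plus matrix)}\label{prop:matrix}
There are $c_{ab}\in\Q\cup\{-\infty\}$ such that, for all $u\in\Q^r$,
$$\gamma_a(\mu^u)=\max_b\,(c_{ab}+u_b-u_a),\qquad\delta_b(\mu^u)=\max_a\,(c_{ab}+u_b-u_a).$$
\end{prop}
\begin{proof}
Put $\varphi(u)=u+\gamma(\mu^u)$ and $\psi(v)=v-\delta(\mu^v)$. Let $\mathcal{S}$ be the set of pairs $(u,v)$ for which $(\mu^v)_{v-u}$ is centered. Proposition \ref{prop:compare}, applied to $\mu^u$ and $w=v-u$, gives
$$(u,v)\in\mathcal{S}\iff\varphi(u)\leq v\iff u\leq\psi(v).$$
It follows that $\varphi(\max(u,u'))=\max(\varphi(u),\varphi(u'))$. Also $\varphi(u+t\one)=\varphi(u)+t\one$.

Let $e(b,n)$ be the vector with entry $0$ in position $b$ and $-n$ elsewhere. The numbers $\varphi_a(e(b,n))$ are non-increasing in $n$, and we let $c_{ab}$ be their limit. For large $n$ we have $u=\max_b(u_b\one+e(b,n))$. Hence $\varphi_a(u)=\max_b(c_{ab}+u_b)$. Taking $u_b$ large shows that each finite $c_{ab}$ is rational. Therefore
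\begin{equation}\label{eq:S}
\mathcal{S}=\{(u,v)\mid v_a-u_b\geq c_{ab}\text{ for all }a,b\},
\end{equation}
and $\psi_b(v)=\min_a(v_a-c_{ab})$.
\end{proof}

Let $D$ be the directed graph on $\{1,\dots,r\}$ with an arrow $a\to b$ of weight $c_{ab}$ whenever $c_{ab}$ is finite. Since $\gamma$ is finite, every vertex has an outgoing arrow, possibly a loop.

\begin{prop}{\bf (strong connectedness)}\label{prop:strong}
The connected components of $D$ are strongly connected. Moreover, $\mu^u=\mu^{u'}$ if and only if $u-u'$ is constant on each component.
\end{prop}
\begin{proof}
Call $e\in\Q^r$ \emph{null} if it annihilates the weights of all eigenfunctions in $F^{(2)}$. Thus $\mu^u=\mu^{u'}$ exactly when $u-u'$ is null. If $e$ is null, then $\mathcal{S}$ is stable under adding any rational multiple of $(e,e)$. By (\ref{eq:S}), $e$ is then constant on each component.

Conversely, let $S$ be a set of vertices that no arrow enters from outside, and let $e$ be its indicator vector. Take $(u,v)\in\mathcal{S}$. By (\ref{eq:S}), the valuations $(\mu^{v+te})_{v-u}$ are centered for all $t\geq0$. By (\ref{eq:second}) and Proposition \ref{prop:compare}, their log discrepancy does not depend on $t$. On an eigenfunction $f\in F^{(2)}$ of weight $\chi$ they take the values $\mu^v(f)+t\langle\chi,e\rangle$. These are bounded by (\ref{eq:bound}), so $e$ is null.

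In particular, the indicator vectors of the components are null. It also follows that any such $S$ is a union of components. Applying this to the set of vertices from which a given vertex can be reached proves strong connectedness.
\end{proof}

{\bf An example.}
Let $h$ be a section of a line bundle on a smooth projective variety $U$, with smooth connected zero divisor $\Sigma$. Over $U$ form the family of Atiyah flops
$$X^{(1)}=\{(q_1,q_2)\neq0\}/\mathbf{G}_m,\qquad X^{(2)}=\{(p_1,p_2)\neq0\}/\mathbf{G}_m.$$
Here the $p$'s and $q$'s have opposite weights, and $p_2$ is twisted so that $W=p_1q_1+hp_2q_2$ is a function. Then $Z^{(1)}=\{h=q_1=0\}$ and $Z^{(2)}=\{h=p_1=0\}$. Even when $U$ is toric, these lie in the toric boundary, so the open sets compared in \cite{Cl} are empty.

Let $\mu$ be the Gauss extension of $\ord_\Sigma$ with weight $0$ on $p_1/p_2$, and put $x=u_1-u_2$. Then
$$\gamma(\mu^u)=\big(\max(0,1-x),\max(x,1)\big),\qquad\delta(\mu^u)=\big(\max(0,x),\max(1-x,1)\big).$$
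We have $\gamma=\one$ only at $x=0$, where $(\mu^u)^\flat=\ord_{Z^{(1)}}$. We have $\delta=\one$ only at $x=1$, where $\mu^u=\ord_{Z^{(2)}}$. So the two zero schemes correspond to the right and left eigenvectors of $(c_{ab})$.

\section{Birationality.}

Consider the following sets of invariant valuations on $F^{(2)}$:
$$\mathcal{P}^{(1)}=\{\mu\mid B^{(2)}(\mu)\leq0,\ \gamma(\mu)=\one\},\qquad\mathcal{P}^{(2)}=\{\mu\mid B^{(2)}(\mu)\leq0,\ \delta(\mu)=\one\}.$$
We will match them with each other, and with the places of the two models.

{\bf Max-plus Perron-Frobenius theorem.}
Take a strongly connected directed graph with at least one arrow and with rational weights $c_{ab}$. Put $\Phi_a(u)=\max_b(c_{ab}+u_b-u_a)$. Let $\ell$ be the largest mean weight of a cycle. The \emph{critical graph} is the union of the cycles of mean weight $\ell$. We use two facts \cite[Sections 3.2 and 3.7]{BCOQ}.
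\begin{itemize}
\item For every $u$ we have $\min_a\Phi_a(u)\leq\ell\leq\max_a\Phi_a(u)$.
\item The equation $\Phi(u)=\ell\one$ has a rational solution. Modulo $\Q\one$, the solution is unique if the critical graph is connected, and there are infinitely many otherwise.
\end{itemize}
Explicitly, the solutions are $u_a=\max_k(d_{ak}+t_k)$. Here $k$ runs over one vertex from each component of the critical graph, and $d_{ak}$ is the largest weight of a path from $a$ to $k$ after $\ell$ is subtracted from all weights.

Reversing all arrows changes neither $\ell$ nor the connectedness of the critical graph. By Propositions \ref{prop:matrix} and \ref{prop:strong}, on each component of $D$ these facts apply to $\gamma(\mu^u)$. They also apply to $\delta(\mu^{-u})$, using the reversed graph.

\begin{prop}{\bf (right and left eigenvectors)}\label{prop:eigen}
\begin{enumerate}
\item The rule $\mu^\flat=\ord_C$ is a bijection between $\mathcal{P}^{(1)}$ and the components $C$ of $Z^{(1)}$.
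\item Each element of $\mathcal{P}^{(1)}$ has exactly one translate in $\mathcal{P}^{(2)}$, and conversely.
\item If $\mu$ is invariant and all $\delta_a(\mu)>0$, then $B^{(2)}(\mu)\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\mu\in\mathcal{P}^{(1)}$, then $\mu^\flat$ is a place of the first model by Proposition \ref{prop:compare}. So it is some $\ord_C$ by Proposition \ref{prop:toplaces}. Conversely, Proposition \ref{prop:basis} and (\ref{eq:both}) show that each $\ord_C$ has the form $\mu^\flat$. This $\mu$ is unique and lies in $\mathcal{P}^{(1)}$.

By the Perron-Frobenius theorem, the set of translates of an invariant $\mu$ meets $\mathcal{P}^{(1)}$ if and only if $B^{(2)}(\mu)\leq0$ and $\ell=1$ on every component of $D$. The same condition decides whether it meets $\mathcal{P}^{(2)}$. Suppose the condition holds. Since $\mathcal{P}^{(1)}$ is finite, Proposition \ref{prop:strong} shows that the critical graph of each component is connected. So each of the two intersections is a single valuation.

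Finally, if all $\delta_a(\mu)>0$, then $\ell>0$ on every component. So some translate has all $\gamma_a(\mu^u)>0$. By (\ref{eq:lc}) and Proposition \ref{prop:compare}, $B^{(2)}(\mu)=B^{(1)}((\mu^u)^\flat)\geq0$.
\end{proof}

{\bf The action correspondence.}
Let $\pr,\act\colon T\times Y^{(2)}\to Y^{(2)}$ be the projection and the action, and let $\lambda_a$ be the coordinates on $T$. Since $W(\lambda x)=\sum\lambda_aW_a(x)$, the ideal $\act^{-1}I^{(2)}$ defines the zero scheme of the section $\sum\lambda_aW_a$ of $\pr^*V^{(2)}$. In a local frame $q_b=\sum_ax_{ba}W_a$, write
$$\sum_a\lambda_aW_a=\sum_b\sigma_bq_b,\qquad\text{so that}\qquad\lambda_a=\sum_b\sigma_bx_{ba}.$$
The $\sigma_b$ generate $\act^{-1}I^{(2)}$ locally.

Let $\tau$ be a valuation with a center on $T\times Y^{(2)}$. Let $\mu$ and $\nu$ be its restrictions along $\pr$ and $\act$, and take the frame at the center of $\mu$. Along either map, $T\times Y^{(2)}$ is open in a trivial vector bundle with coordinates $\lambda_a$. Apply Proposition \ref{prop:total} to the basis $\sigma$ along $\pr$, and to the basis $\lambda$ along $\act$. This gives
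\begin{equation}\label{eq:two}
A_{T\times Y^{(2)}}(\tau)\geq B^{(2)}(\mu)+\sum_b\tau(\sigma_b),\qquad A_{T\times Y^{(2)}}(\tau)\geq A_{Y^{(2)}}(\nu).
\end{equation}
In each case equality holds exactly for the corresponding Gauss extensions.

\begin{prop}{\bf (places of the second model)}\label{prop:second}
Every valuation $\nu$ on $F^{(2)}$ satisfies $A_{Y^{(2)}}(\nu)\geq r\,\nu(I^{(2)})$. The map $\nu\mapsto\nu^0$ is a bijection from the places of the second model to $\mathcal{P}^{(2)}$. For each place $\nu$ there is a valuation $\tau$ that is a Gauss extension of $\nu$ along $\act$ and of $\nu^0$ along $\pr$.
\end{prop}
\begin{proof}
For the inequality we may assume that $\nu(I^{(2)})=1$. Let $\tau$ be the Gauss extension of $\nu$ along $\act$ with weight $0$ on each $\lambda_a$. Its log discrepancy is $A_{Y^{(2)}}(\nu)$, and $\min_b\tau(\sigma_b)=1$. Since $\pr^*\sum f_\chi=\sum\lambda^{-\chi}\act^*f_\chi$, its restriction along $\pr$ is $\mu=\nu^0$. From
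$$0=\tau(\lambda_a)\geq1-\delta_a(\mu)$$
and Proposition \ref{prop:eigen} we get $B^{(2)}(\mu)\geq0$. So $A_{Y^{(2)}}(\nu)\geq r$ by (\ref{eq:two}).

Suppose $\nu$ is a place. Then $B^{(2)}(\mu)=0$, and $\tau$ is the Gauss extension of $\mu$ with weight $1$ on each $\sigma_b$. Therefore $0=\tau(\lambda_a)=1-\delta_a(\mu)$, and $\mu\in\mathcal{P}^{(2)}$. Moreover $\mu$ determines $\tau$, and hence $\nu$.

Conversely, let $\mu\in\mathcal{P}^{(2)}$, and let $\tau$ be its Gauss extension along $\pr$ with weight $1$ on each $\sigma_b$. Then $\tau(\lambda_a)=0$ for all $a$, so $\tau$ has a center on $T\times Y^{(2)}$. Its log discrepancy is $B^{(2)}(\mu)+r\leq r$. Its restriction $\nu$ along $\act$ has $\nu(I^{(2)})=1$, so $A_{Y^{(2)}}(\nu)\geq r$. Thus $\nu$ is a place and the second inequality of (\ref{eq:two}) is an equality. So $\tau$ is the Gauss extension of $\nu$ used above, and $\mu=\nu^0$.
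\end{proof}

\begin{thm}{\bf (K-equivalence of zero schemes)}\label{thm:main}
Let $(Y^{(i)},V^{(i)},g^{(i)})$, $i=1,2$, be K-equivalent models. Suppose that $V^{(1)}$ is a direct sum of line bundles and that $Z^{(1)}$ is good. Then the two bundles have the same rank, $Z^{(2)}$ is good, and $Z^{(1)}$ and $Z^{(2)}$ are K-equivalent.
\end{thm}
\begin{proof}
The ranks agree by Proposition \ref{prop:homog}. By Propositions \ref{prop:eigen} and \ref{prop:second}, the original second model satisfies the hypotheses of Proposition \ref{prop:fromplaces}. So $Z^{(2)}$ is normal of pure codimension $r$, and its components are in bijection with those of $Z^{(1)}$. Corresponding components $C^{(1)}$ and $C^{(2)}$ have the same dimension, and they satisfy
$$\ord_{C^{(1)}}=\mu^\flat,\qquad(\ord_{C^{(2)}})^0=\mu^w$$
for some $\mu\in\mathcal{P}^{(1)}$ and some $w$. We may assume that all $w_a>1$.

Let $\omega=(\mu^w)_w$, and let $\tau$ be the valuation attached to $\ord_{C^{(2)}}$ by Proposition \ref{prop:second}. By (\ref{eq:both}), $\omega$ is a Gauss extension of both $\ord_{C^{(1)}}$ and $\mu^w$. Likewise $\tau$ is a Gauss extension of both $\mu^w$ and $\ord_{C^{(2)}}$. Choose smooth projective varieties $E_\omega$, $E_0$ and $E_\tau$ whose function fields are the residue fields of $\omega$, $\mu^w$ and $\tau$. Blow them up until $E_0$ maps to $Y^{(2)}$ and we have morphisms
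$$C^{(1)}\longleftarrow E_\omega\longrightarrow E_0\longleftarrow E_\tau\longrightarrow C^{(2)}.$$
All four field extensions are purely transcendental. Let $\Theta_0$ be the pullback of the class of $\Theta^{(2)}$ to $E_0$. We compare it with the canonical classes at the two ends. By adjunction, the pullback of $K_{C^{(i)}}$ is the class of the pullback of $\Theta^{(i)}$.

Since $w_a>\gamma_a(\mu)$ for all $a$, the center of $\omega$ lies in the zero section of $X^{(1)}$. So $\omega$ is given by a complete divisor on a common resolution of the total spaces. The pullbacks of the $\Theta^{(i)}$ to that resolution agree. Hence $K_{C^{(1)}}$ and $\Theta_0$ have $\Q$-linearly equivalent pullbacks to $E_\omega$.

For the other end, let $\nu$ be any valuation on $F^{(2)}$. Its center has an invariant affine neighborhood on which a multiple of $\Theta^{(2)}$ is the divisor of an eigenfunction. The valuation $\nu^0$ has a center on the same neighborhood, so $\nu(\Theta^{(2)})=\nu^0(\Theta^{(2)})$. Now let $\tau'$ be any valuation on $\C(T\times Y^{(2)})$, with restrictions $\nu_{\pr}$ and $\nu_{\act}$. Evaluating on eigenfunctions shows that $\nu_{\act}^0$ is the translate of $\nu_{\pr}^0$ by the vector $(\tau'(\lambda_a))_a$. By Proposition \ref{prop:compare}, $\nu_{\act}(\Theta^{(2)})=\nu_{\pr}(\Theta^{(2)})$. Thus $\act^*\Theta^{(2)}=\pr^*\Theta^{(2)}$ on every smooth projective variety birational to $T\times Y^{(2)}$ on which both maps are morphisms. Restricting to the divisor of $\tau$ shows that $\Theta_0$ and $K_{C^{(2)}}$ have $\Q$-linearly equivalent pullbacks to $E_\tau$.

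Let $E$ be a resolution of the main component of $E_\omega\times_{E_0}E_\tau$. Its function field is purely transcendental over both $\C(C^{(i)})$, and the two classes $K_{C^{(i)}}$ have the same pullback to it. By Proposition \ref{prop:cancel}, $C^{(2)}$ is canonical and K-equivalent to $C^{(1)}$.
\end{proof}

\section{Application to Calabi-Yau models and nef-partitions.}

\subsection{Equal affinizations.}

For Calabi-Yau models, K-equivalence can be read off from the ring of functions.

\begin{thm}{\bf (the affine model determines $Z$)}\label{thm:CY}
Consider two models for which $V^{(i)}$ is globally generated, $K_{Y^{(i)}}+\det V^{(i)}\sim_\Q0$, and $X^{(i)}$ maps birationally to its affinization. Suppose there is an isomorphism of $\C$-algebras
$$\Gamma(Y^{(1)},\Sym^\bullet V^{(1)})\cong\Gamma(Y^{(2)},\Sym^\bullet V^{(2)}),$$
not necessarily graded, that takes $g^{(1)}$ to $g^{(2)}$. If $V^{(1)}$ is a direct sum of line bundles and $Z^{(1)}$ is good, then $Z^{(2)}$ is good and K-equivalent to $Z^{(1)}$.
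\end{thm}
\begin{proof}
By global generation, each $X^{(i)}$ is proper over an affine space. So the common affinization $X^{(0)}$ is a normal variety, and both maps $X^{(i)}\to X^{(0)}$ are proper and birational. For a suitable $k$, each $X^{(i)}$ carries a $k$-canonical form with zero divisor. Both maps are isomorphisms over the complement of a subset of $X^{(0)}$ of codimension at least two, so the ratio of the two forms is a unit on $X^{(0)}$. The models are therefore K-equivalent, and Theorem \ref{thm:main} applies.
\end{proof}

{\bf Multiple mirror nef-partitions.}
Let $\nabla^{(1)}_1,\dots,\nabla^{(1)}_r$ and $\nabla^{(2)}_k=\nabla^{(1)}_k+n_k$ be nef-partitions, with $\sum n_k=0$. Their Borisov duals define Gorenstein toric Fano varieties $Y^{(i)}$, given by the face fans of $\operatorname{conv}\bigcup_k\nabla^{(i)}_k$. They also define nef line bundles $L^{(i)}_k$ whose sum is anticanonical. The two total spaces have the same torus and the same affinization, and each vector $c$ of coefficients gives the same superpotential on both \cite[Section 5]{Cl}.

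Theorem \ref{thm:CY} applies in both directions. So for every $c$, the scheme $Z^{(1)}_c$ is good if and only if $Z^{(2)}_c$ is, and in that case they are K-equivalent. For general $c$ each is good or empty, by Bertini's theorem. This recovers the birationality theorem of Li and Clarke.

\subsection{The hypotheses and the conclusion.}\label{ss:sharp}

{\bf One bundle must split.}
The flag variety of $G_2$ is a $\PP^1$-bundle over each of the two $G_2$-Grassmannians $Y^{(i)}$. Let $V^{(i)}$ be the direct image of $\OO(1,1)$, and take a general section of $\OO(1,1)$. Blowing up the zero section of either $X^{(i)}$ gives the total space of $\OO(-1,-1)$, with discrepancy $1$. So the models are K-equivalent. The zero schemes are smooth Calabi-Yau threefolds that are not birational \cite{IMOU}.

{\bf Equal affinizations do not suffice in general.}
Take the total space of $\OO(-1)\oplus\OO(-1)\oplus\OO(-3)$ over $\PP^2$, with fiber coordinates $x,y,z$. Let $W=l_1x+l_2y+fz$, for general linear forms $l_1,l_2$ and a general cubic $f$. Let $X^{(1)}$ and $X^{(2)}$ be the blow-ups along $x=y=0$ and along $y=z=0$. Each comes from a sum of two nef line bundles on a smooth toric threefold, and they have the same affinization. But $Z^{(1)}$ is isomorphic to the cubic $f=0$, while $Z^{(2)}$ is isomorphic to the line $l_1=0$.

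{\bf Normal crossing singularities cannot be allowed.}
Let $Y^{(1)}\to Y^{(2)}$ be the minimal resolution of the quadric cone. Use the anticanonical bundles, with a general section vanishing at the vertex. The models are K-equivalent. Here $Z^{(2)}$ is an irreducible nodal curve, while $Z^{(1)}$ is a cycle of two rational curves. We have not treated log terminal singularities that are not canonical, nor orbifold bundles.

{\bf The conclusion is optimal.}
Let $Z^{(1)}$ and $Z^{(2)}$ be any K-equivalent canonical projective varieties. Then $Y^{(i)}=Z^{(i)}\times\PP^1$, with a section of $\OO_{\PP^1}(1)$, gives K-equivalent models with these zero schemes.

\section{Remark on multiple mirror Fanos.}

We keep the notation for multiple mirror nef-partitions. Clarke's graph has an arrow $a\to b$ when the sections of $L^{(1)}_a$ and $L^{(2)}_b$ share a monomial. Let $J$ be a non-empty proper union of its components, and let $Z_J^{(i)}\subseteq Y^{(i)}$ be cut out by the sections with index in $J$. In the last section of \cite{Cl} it is observed that these are birational, and it is suggested that they may be isomorphic. The answer depends on the translations outside $J$.

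\begin{prop}{\bf (multiple mirror Fanos)}
Suppose that $n_k=0$ for all $k\notin J$ and that $Z_J^{(1)}$ is good. Then $Z_J^{(1)}$ and $Z_J^{(2)}$ are K-equivalent, and they are isomorphic if both have ample anticanonical class. Without the condition on the $n_k$, they can be non-isomorphic Fano manifolds.
\end{prop}
\begin{proof}
The fans of $X^{(1)}$ and $X^{(2)}$ have the same support, a cone $\kappa^\vee$, and the same log discrepancy function on it. The cocharacters that scale $L_k^{(1)}$ and $L_k^{(2)}$ differ by $n_k$, so they coincide for $k\notin J$. Let $X_J^{(i)}$ be the total space of the model with bundle $\bigoplus_{k\in J}L_k^{(i)}$. Its torus is the quotient by these cocharacters, and $X^{(i)}$ is a split vector bundle over it. So the support of its fan is the image of $\kappa^\vee$. By Proposition \ref{prop:total}, its log discrepancy function is obtained by minimizing over the fibers of the projection from $\kappa^\vee$. Its superpotential consists of the terms of $W$ fixed by these cocharacters. None of this depends on $i$, so a common refinement of the fans is a K-equivalence of models.

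Theorem \ref{thm:main} now shows that the $Z_J^{(i)}$ are K-equivalent. They therefore have the same anticanonical ring in divisible degrees. If both anticanonical classes are ample, both varieties are its Proj.

For the last statement, take a lattice with basis $f_0,\dots,f_6$ and put
\begin{gather*}
\nabla_1^{(1)}=\operatorname{conv}(0,-f_0),\qquad\nabla_2^{(1)}=\operatorname{conv}(0,f_0,f_0-f_1-\dots-f_6),\\
\nabla_3^{(1)}=\operatorname{conv}(0,f_1),\qquad\nabla_4^{(1)}=\operatorname{conv}(0,f_2,\dots,f_6),
\end{gather*}
with $(n_1,\dots,n_4)=(f_0,-f_0,0,0)$. Then $Y^{(1)}$ is the blow-up of $\PP^7$ at a point. In terms of the hyperplane class $H$ and the exceptional divisor $E$, its bundles are the nef classes $H$, $H$, $H-E$ and $5(H-E)$. On the other side $Y^{(2)}=\PP^6\times\PP^1$, with bundles $\OO(0,1)$, $\OO(1,1)$, $\OO(1,0)$ and $\OO(5,0)$. Since $n_3=0$, the set $J=\{3\}$ is a component of Clarke's graph. The variety $Z_J^{(1)}$ is the blow-up of $\PP^6$ at a point, and $Z_J^{(2)}=\PP^5\times\PP^1$. Both are Fano manifolds, and only the second is homogeneous.
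\end{proof}

\end{document}
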